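\documentclass[onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithmic,algorithm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RL}{\mathbb{R}^L}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SNR}{\operatorname{SNR}}
\newcommand{\MSE}{\operatorname{MSE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sum}{\operatorname{Sum}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hX}{\widehat X}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hM}{\widehat M}

\begin{document}

\title{A Short Proof of the Sample Complexity of Multireference Alignment with an Unknown Translation Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multireference alignment is the problem of recovering a signal, up to a circular shift, from randomly shifted copies in Gaussian noise. Abbe, Bendory, Leeb, Pereira, Sharon and Singer showed that at low signal-to-noise ratio (SNR) this takes $\omega(1/\SNR^2)$ samples if the distribution of the shifts is aperiodic, and $\omega(1/\SNR^3)$ samples if its period is less than half the signal length. We give a short, self-contained proof. In the lower bounds, convexity removes the distribution from the problem and leaves two scalar computations. No moment tensors or Fisher information are needed, and the leading constants improve by factors of $4$ and $72$. All the upper bounds follow from one elementary estimate for a generalized eigenvector and a variance bound.
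\end{abstract}

\section{Introduction}

Multireference alignment (MRA) is a basic model for estimation from unaligned data, and is often studied as a simplified version of cryo-electron microscopy. An unknown signal $x\in\RL$, $L\ge2$, is observed through
\begin{equation}\label{eq:mra}
Y_j=R_{S_j}x+\sigma G_j,\qquad j=1,\dots,N.
\end{equation}
Here $(R_sx)[i]=x[i-s]$, the shifts $S_j$ follow an unknown distribution $\rho$ on $\Z_L$, the $G_j$ are standard Gaussian vectors, and all these variables are independent. The noise level $\sigma$ is known, and we write $\lambda=\SNR=\|x\|^2/\sigma^2$. Only the orbit of $x$ is identifiable, so the error of an estimator $\hX$ is measured by
\[
\MSE(x,\rho)=\frac{\E_{x,\rho}[\dist(\hX,x)^2]}{\|x\|^2},
\qquad \dist(y,x)=\min_{s\in\Z_L}\|R_sy-x\|.
\]
The sample complexity is the growth of $N$, as $\sigma\to\infty$, that is necessary and sufficient for this error to vanish.

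Let $\ell$ be the least positive integer with $R_\ell\rho=\rho$. It divides $L$, and $\rho$ is called \emph{aperiodic} when $\ell=L$. The purpose of this paper is to give a simpler proof of the main theorem of Abbe et al.~\cite{ABLPSS}.

\vspace{0.3cm}
\textbf{Main Result (informal)}: \emph{Let $x$ have a non-vanishing discrete Fourier transform (DFT). For aperiodic $\rho$, recovery requires $N=\omega(1/\SNR^2)$, and a spectral algorithm that uses two moments of the data succeeds with that many samples. For $\ell<L/2$, the necessary and sufficient number is $N=\omega(1/\SNR^3)$. The remaining case, $\ell=L/2$, behaves like the aperiodic one.}
\vspace{0.3cm}

The precise statements are Theorems~\ref{thm:lower} and~\ref{thm:upper}. The lower bounds rest on one observation: a sample with translation distribution $\rho\ast\pi$ can be produced by randomly shifting a sample with distribution $\pi$, so it carries no more information. We choose the competing hypotheses so that $\rho$ is a common convolution factor, and discard that factor. What remains of the true model is a single Gaussian, or a uniform mixture over a subgroup.

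Section~\ref{sec:related} compares the argument with earlier ones. Section~\ref{sec:lower} proves the lower bounds, Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:discussion} concludes. A few short verifications are collected in the appendix.

We keep the notation of~\cite{ABLPSS}. Indices are cyclic, $\ast$ is convolution, and $\iota=\sqrt{-1}$. The circulant matrix $C_x$ has columns $R_sx$, and is invertible exactly when the DFT of $x$ does not vanish. The diagonal matrix with diagonal $q$ is $D_q$, the sum of the entries of $x$ is $\Sum(x)$, and $e_0,\dots,e_{L-1}$ is the standard basis. Matrix norms are operator norms. We write $f_{x,\rho}$ for the density of one observation, and $\phi_x(y)$ for a shift of $y$ closest to $x$.

\section{Related work}\label{sec:related}

\subsection{Lower bounds}

The proof in~\cite{ABLPSS}, extended in~\cite{APS}, expands the $\chi^2$ divergence and the Fisher information in powers of $1/\sigma$. It identifies the leading terms with moment tensors and their derivatives, and estimates these by multidimensional Fourier transforms. The shortest route to the rates that we know of combines a moment-matching pair with the tensor-series bound of Bandeira, Niles-Weed and Rigollet~\cite{BNR}; see also~\cite{PWBRS,BBKNPW}, and~\cite{DFZ} for the dependence on the dimension under uniform rotations. Balanov, Bendory and Edidin~\cite{BBE} recently extended the likelihood expansion to general weak-signal models, with model-dependent constants. To obtain the explicit constants of~\cite{ABLPSS} from such general results, one must still estimate the tensors for an arbitrary $\rho$.

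We keep only the opening step of the argument in~\cite{BNR}, which is Lemma~\ref{lem:gauss} below; see~\cite{IS,WY} for the same device. Our two risk inequalities are forms of those of Le Cam~\cite{LeCam} and of Chapman and Robbins~\cite{CR}. Our curves of alternatives are tangent to the directions chosen in~\cite[Appendix~E]{ABLPSS}, and changing Fourier phases to match moments goes back at least to~\cite{BNR}. Convexity of divergences is also standard. What we add is its use to eliminate $\rho$, together with the two scalar computations that then replace the tensor calculus.

\subsection{Spectral algorithms}

Our estimator for aperiodic $\rho$ is that of~\cite{ABLPSS} with two small changes, described in Section~\ref{sec:inversion}. The idea of separating eigenvalues by a generic convolution is theirs. Their analysis uses the Davis--Kahan theorem and a Bernstein inequality, and they prove identifiability by a separate argument on greatest common divisors. None of these is needed here. For periodic $\rho$ we follow Perry et al.~\cite{PWBRS} in applying Jennrich's simultaneous diagonalization~\cite{LRA} to the third moment. The robustness theorem quoted in~\cite{PWBRS} is replaced by the lemma that already handles the aperiodic case.

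\section{Information theoretic lower bound}\label{sec:lower}

We treat both rates at once. Let $(d,K)$ be given by either line of
\begin{equation}\label{eq:K}
\begin{aligned}
d&=2, & K&=2\lambda^2e^{11\lambda} &&\text{(any $\rho$)},\\
d&=3, & K&=\frac{3\ell}{2(L-2\ell)}\,\lambda^3e^{3\lambda/2} &&\text{(if $\ell<L/2$)}.
\end{aligned}
\end{equation}
Call a sequence of estimators \emph{regular} at $(x,\rho)$ if the Jacobian $J_N$ of $(\tilde x,\tilde\rho)\mapsto\E_{\tilde x,\tilde\rho}[\phi_x(\hX)]$ at $(x,\rho)$ tends to $[\,I\ \ 0\,]$ as $N\to\infty$.

\begin{thm}\label{thm:lower}
Let $x$ be non-constant.
\begin{enumerate}
\item[(a)] Suppose that $d=2$ or that $x$ has a non-vanishing DFT. There is a pair $(\tilde x,\tilde\rho)$, independent of $N$ and $\sigma$, with the same DFT support of the signal and the same least period, for which the following holds. If $\sigma\to\infty$ and $N=O(1/\SNR^d)$, then every sequence of estimators has
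\[
\liminf\,\bigl(\MSE(x,\rho)+\MSE(\tilde x,\tilde\rho)\bigr)>0.
\]
\item[(b)] Fix $\sigma$. There are pairs $(\tilde x_N,\tilde\rho_N)\to(x,\rho)$ such that every sequence of estimators has
\[
\liminf_{N\to\infty}N\max\{\MSE(x,\rho),\MSE(\tilde x_N,\tilde\rho_N)\}\ge\frac1{eK}.
\]
\item[(c)] Fix $\sigma$. Every sequence of estimators that is regular at $(x,\rho)$ has
\[
\liminf_{N\to\infty}N\cdot\MSE(x,\rho)\ge\frac1K.
\]
\end{enumerate}
\end{thm}

Part (a) is the lower bound on the sample complexity: with $O(1/\SNR^d)$ samples, an estimator whose error vanishes at $(\tilde x,\tilde\rho)$ has error bounded away from zero at $(x,\rho)$. Part (c) contains \cite[Theorem~III.1]{ABLPSS}. As $\SNR\to0$, the two values of $1/K$ are
\[
\frac12\,\frac1{\SNR^2}-O\Bigl(\frac1{\SNR}\Bigr)
\qquad\text{and}\qquad
\frac43\,\frac{L-2\ell}{2\ell}\,\frac1{\SNR^3}-O\Bigl(\frac1{\SNR^2}\Bigr),
\]
where that theorem has $1/8$ and $1/54$ in place of $1/2$ and $4/3$, and larger error terms. For $\SNR\le1/30$, even the bound in (b), which assumes nothing about the estimator, exceeds the leading terms in~\cite{ABLPSS}.

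The theorem in~\cite{ABLPSS} is worded for consistent estimators. Its proof bounds the limit of $N\cdot\MSE$ using $J_N\to[\,I\ \ 0\,]$, and (c) states that hypothesis explicitly. Consistency alone cannot give a pointwise bound of this kind, by Hodges' construction~\cite[Section~8.1]{vdV}; see Appendix~\ref{app:hodges}.

\subsection{Notation and two standard estimates}

For positive probability densities $f$ and $g$, set
\[
\Lambda(f,g)=\int\frac{(f-g)^2}{\min(f,g)}.
\]
This quantity dominates both the $\chi^2$ divergence and the squared Hellinger distance, and therefore controls the risk.

\begin{lem}\label{lem:risk}
Suppose that $\Lambda=\Lambda(f_{x,\rho},f_{\tilde x,\tilde\rho})\le8$. Every estimator with finite $\MSE(x,\rho)$ satisfies
\begin{align}
\|x\|\sqrt{\MSE(x,\rho)}+\|\tilde x\|\sqrt{\MSE(\tilde x,\tilde\rho)}
&\ge\dist(\tilde x,x)\,(1-\Lambda/8)^N,\label{eq:lecam}\\
\|x\|^2\MSE(x,\rho)\,\bigl((1+\Lambda)^N-1\bigr)
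&\ge\bigl\|\E_{\tilde x,\tilde\rho}[\phi_x(\hX)]-\E_{x,\rho}[\phi_x(\hX)]\bigr\|^2.\label{eq:cr}
\end{align}
\end{lem}
\begin{proof}
See Appendix~\ref{app:risk}.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $U,V$ be bounded, mean-zero random vectors with $\E\|U\|^2,\E\|V\|^2\le r$. Let $U',V'$ be copies of them and $G$ a standard Gaussian vector, all five independent. For $\mu\in\RL$, the densities $f$ of $\mu+U+G$ and $g$ of $\mu+V+G$ satisfy
\[
\Lambda(f,g)\le e^{r/2}\,\E\bigl[e^{\ip U{U'}}-2e^{\ip UV}+e^{\ip V{V'}}\bigr].
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

\subsection{Removing the translation distribution}

The noise is invariant under shifts, so $f_{x,\rho\ast\pi}(y)=\sum_s\rho[s]f_{x,\pi}(R_{-s}y)$ for every distribution $\pi$. The integrand of $\Lambda$ is the larger of $(f-g)^2/f$ and $(f-g)^2/g$, and so is jointly convex. Jensen's inequality gives
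\begin{equation}\label{eq:remove}
\Lambda(f_{x,\rho\ast\pi},f_{\tilde x,\rho\ast\tilde\pi})\le\Lambda(f_{x,\pi},f_{\tilde x,\tilde\pi}).
\end{equation}

We use this to construct a smooth curve $(x_t,\rho_t)$, $0\le t\le1$, which starts at $(x,\rho)$ with $\dot x_0\ne0$ and satisfies
\begin{equation}\label{eq:goal}
\Lambda_t\le(K+o(1))\,\delta_t^2\quad\text{as }t\to0,
\qquad\text{where}\quad
\Lambda_t=\Lambda(f_{x,\rho},f_{x_t,\rho_t}),\quad\delta_t=\frac{\|x_t-x\|}{\|x\|}.
\end{equation}
Dividing the signals and the data by $\sigma$ changes neither quantity. In the next two subsections we therefore take $\sigma=1$ and $\|x\|^2=\lambda$.

\subsection{Arbitrary $\rho$: stretching the signal}\label{sec:stretch}

Let $u$ be the uniform distribution on $\Z_L$, and let $z=x-u\ast x\ne0$ be $x$ with its average removed. We stretch $z$, and compensate by occasionally shifting at random:
\[
x_t=x+tz,\qquad \pi_t=\frac{e_0+tu}{1+t},\qquad \rho_t=\rho\ast\pi_t=\frac{\rho+tu}{1+t}.
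\]
By~\eqref{eq:remove}, it suffices to compare $x+G$ with $x+V+G$, where
\[
V=R_Sx_t-x=(1+t)R_Sz-z,\qquad S\sim\pi_t.
\]
The shifts of $z$ sum to zero, so $(1+t)R_Sz$ has mean $z$. Its norm is always $(1+t)\|z\|$. Hence
\[
\E V=0,\qquad r:=\E\|V\|^2=t(2+t)\|z\|^2\le3\lambda,\qquad\|V\|^2\le9\lambda.
\]
The variable $\xi=\ip V{V'}$ thus has $\E\xi=0$, $\E\xi^2\le r^2$ and $|\xi|\le9\lambda$. Lemma~\ref{lem:gauss} with $U=0$ and the inequality $e^\xi\le1+\xi+\frac12\xi^2e^{|\xi|}$ give
\begin{equation}\label{eq:two}
\Lambda_t\le e^{r/2}\bigl(\E e^\xi-1\bigr)\le\tfrac12e^{11\lambda}r^2
\le(1+t/2)^2\cdot2\lambda^2e^{11\lambda}\,\delta_t^2,
\end{equation}
where the last step uses $t^2\|z\|^4\le\lambda^2\delta_t^2$. This is~\eqref{eq:goal} for $d=2$.

\subsection{Periodic $\rho$: rotating a phase}\label{sec:rotate}

Let $b=L/\ell\ge3$, and keep $\rho_t=\rho$. We have $\rho=\rho\ast\pi$, where $\pi$ is uniform on the multiples of $\ell$. By~\eqref{eq:remove}, we may therefore assume that the shift is $\ell T$, with $T$ uniform on $\Z_b$.

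Write $x=\sum_{a\in\Z_b}x^a$, where $x^a$ collects the frequencies congruent to $a$ modulo $b$. These vectors are orthogonal, $x^{-a}=\overline{x^a}$, and $R_\ell x^a=\zeta^{-a}x^a$ with $\zeta=e^{2\pi\iota/b}$. Put $p[a]=\|x^a\|^2$ for $a\ne0$, and $p[0]=0$. Then $p$ is even and $\Sum(p)\le\lambda$. Choose $j\in\Z_b$ with $2j\ne0$, set $\eta[\pm j]=\pm1$ and $\eta[a]=0$ otherwise, and define the real signal
\[
x_t=\sum_ae^{\iota t\eta[a]}x^a,\qquad\text{for which}\quad\|x_t-x\|^2=4p[j](1-\cos t).
\]

Apply Lemma~\ref{lem:gauss} with $\mu=x^0$ and $r=\lambda$, taking $U$ and $V$ distributed as $R_{\ell T}x-x^0$ and $R_{\ell T}x_t-x^0$. By orthogonality, $\ip UV$ is distributed as the real variable
\[
\xi_t=\sum_ap[a]\,e^{\iota t\eta[a]}\zeta^{aT},
\]
while $\ip U{U'}$ and $\ip V{V'}$ are distributed as $\xi_0$. Expanding the exponentials, averaging over $T$ and taking real parts, we obtain
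\[
e^{-\lambda/2}\Lambda_t\le2\,\E\bigl[e^{\xi_0}-e^{\xi_t}\bigr]
=\sum_{k\ge1}\frac2{k!}\sum_{a_1+\dots+a_k=0}p[a_1]\cdots p[a_k]\,(1-\cos nt),
\qquad n=\sum_{i=1}^k\eta[a_i].
\]
Since $\eta$ is odd, $n=0$ whenever $k\le2$. This is the source of the exponent $3$. For $k\ge3$, we use
\[
1-\cos nt\le n^2(1-\cos t)\le(1-\cos t)\,k\sum_i\eta[a_i]^2.
\]
By symmetry of the sum over $a_1,\dots,a_k$, we may replace $\sum_i\eta[a_i]^2$ by $k\,\eta[a_1]^2$, which forces $a_1=\pm j$. In either case the sum over $a_2,\dots,a_k$ is the convolution power $p^{\ast(k-1)}[j]$. Therefore
\begin{equation}\label{eq:three}
\Lambda_t\le e^{\lambda/2}w_j\|x_t-x\|^2=\lambda e^{\lambda/2}w_j\,\delta_t^2,
\qquad w_j=\sum_{k\ge3}\frac{k^2}{k!}\,p^{\ast(k-1)}[j].
\end{equation}
As $k^2/k!\le\frac32/(k-3)!$ for $k\ge3$, we have
\begin{equation}\label{eq:sumw}
\sum_{j\in\Z_b}w_j\le\sum_{k\ge3}\frac{k^2}{k!}\lambda^{k-1}\le\tfrac32\lambda^2e^\lambda.
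\end{equation}
At least $b-2=(L-2\ell)/\ell$ indices satisfy $2j\ne0$, so one of them has $\lambda e^{\lambda/2}w_j\le K$. This proves~\eqref{eq:goal} for $d=3$ provided that $p[j]>0$, which is always so when the DFT does not vanish. If $p[j]=0$ the curve is constant, and Appendix~\ref{app:zero} replaces it by a straight line.

\subsection{Proof of Theorem~\ref{thm:lower}}

For small $t$ we have $\dist(x_t,x)=\|x_t-x\|$. Indeed, the shifts that fix $x$ preserve this distance, and the other shifts keep $x_t$ away from $x$. Values of $N$ with infinite $\MSE(x,\rho)$ can be ignored.

For (a), take the curve of Section~\ref{sec:stretch}, or that of Section~\ref{sec:rotate} with $j=1$. In the original units it does not depend on $\sigma$, and it preserves the DFT support and the least period. Let $(\tilde x,\tilde\rho)=(x_t,\rho_t)$ for a fixed small $t>0$. By~\eqref{eq:two}--\eqref{eq:sumw}, $\Lambda_t=O(\lambda^d)$ as $\lambda\to0$. The right side of~\eqref{eq:lecam} is therefore bounded away from zero when $N\lambda^d$ is bounded.

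For (b), take a curve satisfying~\eqref{eq:goal}, and let $(\tilde x_N,\tilde\rho_N)=(x_t,\rho_t)$, where $t=t_N\to0$ is chosen so that $\delta_t^2=4/(NK)$ for large $N$. Then $\Lambda_t\le(4+o(1))/N$, and the right side of~\eqref{eq:lecam} is at least $(2-o(1))\|x\|/\sqrt{eNK}$. Since $\|x_t\|\to\|x\|$, the claim follows.

For (c), apply~\eqref{eq:cr} along the same curve, divide by $t^2$, and let $t\to0$ with $N$ fixed. With $v=(\dot x_0,\dot\rho_0)$, this gives
\[
\MSE(x,\rho)\,NK\|\dot x_0\|^2\ge\|J_Nv\|^2.
\]
Regularity gives $J_Nv\to\dot x_0\ne0$, which completes the proof.\hfill$\square$

\section{Provable algorithm based on one generalized eigenvector}\label{sec:upper}

In this section $x$ has a non-vanishing DFT. We construct estimators that depend on a vector of weights $\theta\in\RL$ and match the rates of Theorem~\ref{thm:lower}.

\begin{thm}\label{thm:upper}
Let $d=2$ if $\ell\ge L/2$, and $d=3$ otherwise. For every $\theta$ outside a finite union of hyperplanes through the origin, the spectral estimator below, which uses the first $d$ moments of the data, satisfies
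\[
\MSE(x,\rho)\le\frac{c}{N\SNR^d}\qquad\text{for all $N\ge1$ and $\sigma\ge1$},
\]
where $c$ depends only on $x$, $\rho$ and $\theta$. If $\theta$ is drawn uniformly from the simplex, the error averaged over $\theta$ tends to zero whenever $\sigma\ge1$ and $N\SNR^d\to\infty$.
\end{thm}

We begin with aperiodic $\rho$. Section~\ref{sec:periodic} gives the changes needed in the other cases.

\subsection{Two matrices from the second moment}

The first two moments of $R_Sx$ are $M^1=C_x\rho$ and $M^2=C_xD_\rho C_x^T$. Conjugating $M^2$ by a shift has the effect of shifting $\rho$, so
\begin{equation}\label{eq:AB}
A:=\sum_s\theta[s]R_sM^2R_s^T=C_xD_{\theta\ast\rho}C_x^T,
\qquad
B:=\sum_sR_sM^2R_s^T=C_xC_x^T.
\end{equation}
The linear form $\theta\mapsto(\theta\ast\rho)[s]-(\theta\ast\rho)[s']$ is identically zero exactly when $\ell$ divides $s-s'$. We take $\theta$ outside the kernels of the nonzero forms. For aperiodic $\rho$, the entries of $\theta\ast\rho$ are then distinct.

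\subsection{Moment inversion}\label{sec:inversion}

For symmetric matrices $\hA$ and $\hB$ with $\hB$ positive definite, let $w$ maximize $w^T\hA w$ subject to $w^T\hB w=1$, with ties broken measurably. Thus $w$ is a top generalized eigenvector. Put $\Phi(\hA,\hB)=\hB w$. If $\hB$ is not positive definite, put $\Phi(\hA,\hB)=0$. In both cases,
\begin{equation}\label{eq:size}
\|\Phi(\hA,\hB)\|^2\le\|\hB\|.
\end{equation}

\begin{lem}\label{lem:pencil}
Let $A=CDC^T$ and $B=CC^T$, where $C$ is invertible and $D$ is symmetric. Suppose that the largest eigenvalue of $D$ is simple, with unit eigenvector $y_0$. There is a constant $c$ such that, for all symmetric $\hA$ and $\hB$,
\[
\min_\pm\|\Phi(\hA,\hB)\pm Cy_0\|\le c\,\bigl(\|\hA-A\|+\|\hB-B\|\bigr).
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:pencil}.
\end{proof}

For the matrices~\eqref{eq:AB} we may take $y_0=e_s$ for some $s$, so $\Phi(A,B)=\pm R_sx$. The sign is determined by $\Sum(M^1)=\Sum(x)\ne0$. This leads to Algorithm~\ref{alg}.

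\begin{algorithm}[ht]
\caption{Spectral estimation of $x$ for aperiodic $\rho$}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Observations $Y_1,\dots,Y_N$, noise level $\sigma$, weights $\theta$.
\STATE $\hM^1\gets\frac1N\sum_jY_j$, \quad $\hM^2\gets\frac1N\sum_jY_jY_j^T-\sigma^2I$
\STATE $\hA\gets\sum_s\theta[s]R_s\hM^2R_s^T$, \quad $\hB\gets\sum_sR_s\hM^2R_s^T$
\STATE $v\gets\Phi(\hA,\hB)$
\RETURN $\hX=v$ if $\Sum(v)\Sum(\hM^1)\ge0$, and $\hX=-v$ otherwise
\end{algorithmic}
\end{algorithm}

The eigenvalues of the circulant matrix $B$ form the power spectrum of $x$, so step 3 amounts to the normalization and eigendecomposition in~\cite{ABLPSS}. There are two differences. We apply $\theta$ to the moment, where they shift the samples; either choice gives estimates with the same means and the same order of variance. We also finish by multiplying by a sign, where they multiply by $\Sum(\hM^1)/\Sum(v)$. This avoids a random denominator and preserves~\eqref{eq:size}.

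The uniqueness theorem \cite[Theorem~IV.1]{ABLPSS} follows as well. Suppose that $(\tilde x,\tilde\rho)$ yields the same $M^1$, $A$ and $B$. Then $C_{\tilde x}$ is invertible because $B$ is. The entries of $\theta\ast\tilde\rho$ are the eigenvalues of $AB^{-1}$, and so are distinct. The output on exact moments is thus a shift of both $x$ and $\tilde x$. Hence $\tilde x=R_sx$ for some $s$, and $\tilde\rho=C_{\tilde x}^{-1}M^1=R_{-s}\rho$.

\subsection{The error at low SNR}\label{sec:error}

Let $\varepsilon=\|\hM^1-M^1\|+\|\hA-A\|+\|\hB-B\|$. We claim that, for every value of the data,
\begin{equation}\label{eq:global}
\dist(\hX,x)\le c\,\varepsilon,
\end{equation}
with $c$ depending only on $x$, $\rho$ and $\theta$. If $\varepsilon$ is below a sufficiently small threshold, Lemma~\ref{lem:pencil} and $\Sum(x)\ne0$ show that the last step picks the correct sign, and~\eqref{eq:global} follows. Above the threshold, it follows from $\|\hX\|^2\le\|B\|+\varepsilon$ after enlarging $c$.

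Each entry of $\hM^1-M^1$, $\hA-A$ and $\hB-B$ is an average of $N$ independent centered terms. Each term is a polynomial in $\sigma$ of degree at most $d$, whose random coefficients have finite variance and do not depend on $\sigma$. Hence $\E\varepsilon^2=O(\sigma^{2d}/N)$ for $\sigma\ge1$. Squaring~\eqref{eq:global} and taking expectations proves the first assertion of Theorem~\ref{thm:upper}.

For the second, the excluded hyperplanes meet the simplex in a null set. By~\eqref{eq:size}, the error is $O(1+\E\|\hB\|)$ uniformly in $\theta$, and this is bounded once $N\ge\sigma^4$. Dominated convergence applies.

\subsection{Periodic $\rho$}\label{sec:periodic}

If $\ell<L/2$, keep $\hB$, and let $\hA$ be $1/N$ times the sum of
\[
\ip\theta y\,yy^T-\sigma^2\bigl(\ip\theta y\,I+\theta y^T+y\theta^T\bigr)
\]
over the $LN$ vectors $y=R_sY_j$. For $y=\mu+\sigma G$, this expression has mean $\ip\theta\mu\,\mu\mu^T$. Whatever $\rho$ is, we therefore have
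\[
A:=\E\hA=C_xD_qC_x^T,\qquad q[s]=\ip\theta{R_sx}.
\]
The shifts of $x$ are distinct, so the entries of $q$ are distinct for $\theta$ outside finitely many hyperplanes. Section~\ref{sec:error} now applies with $d=3$.

If $\ell=L/2$, two moments are known to determine the orbit \cite[Claim~IV.7]{ABLPSS}. To obtain the rate, let $P=R_{L/2}$, which is symmetric and commutes with the circulant matrices $C_x$ and $\hB$. The matrices~\eqref{eq:AB} satisfy
\[
A\pm PB=C_x(D_{\theta\ast\rho}\pm P)C_x^T.
\]
The maximum of $\theta\ast\rho$ is attained at exactly two indices, $s$ and $s+L/2$. The matrix $D_{\theta\ast\rho}\pm P$ splits into $2\times2$ blocks with eigenvalues $(\theta\ast\rho)[i]+1$ and $(\theta\ast\rho)[i]-1$. Its largest eigenvalue is therefore simple, with eigenvector $(e_s\pm e_{s+L/2})/\sqrt2$. Replace step 3 by
\[
v\gets\bigl(\Phi(\hA+P\hB,\hB)+\Phi(\hA-P\hB,\hB)\bigr)/\sqrt2.
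\]
By Lemma~\ref{lem:pencil}, $v$ is within $O(\varepsilon)$ of one of $\pm R_sx$, $\pm R_{s+L/2}x$. Also $\|v\|^2\le2\|\hB\|$. Section~\ref{sec:error} applies with $d=2$, and Theorem~\ref{thm:upper} is proved.\hfill$\square$

\section{Discussion}\label{sec:discussion}

The proof explains why the exponent depends on $\rho$ only through its period. In the lower bounds, convexity discards everything about $\rho$ except the subgroup of shifts that fix it. The exponent $3$ appears exactly when this subgroup has a non-real character, because the corresponding component of $x$ can then be rotated without affecting the terms of order one and two. In the upper bounds, the same subgroup determines which entries of $\theta\ast\rho$ must coincide.

The constants in Theorem~\ref{thm:lower} are explicit, but we do not claim that they are optimal. As in~\cite{ABLPSS}, the constant in the upper bound is left implicit. It depends on the conditioning of $C_x$ and on the gap below the top eigenvalue.

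\appendix

\subsection{Proof of Lemma~\ref{lem:risk}}\label{app:risk}

Let $f=f_{x,\rho}$ and $g=f_{\tilde x,\tilde\rho}$, and let $f^N,g^N$ be the product densities. Since $(\sqrt f+\sqrt g)^2\ge4\min(f,g)$,
\[
\int\sqrt{fg}=1-\frac12\int\frac{(f-g)^2}{(\sqrt f+\sqrt g)^2}\ge1-\frac\Lambda8.
\]
Multiply $\dist(\tilde x,x)\le\dist(\hX,x)+\dist(\hX,\tilde x)$ by $\sqrt{f^Ng^N}$ and integrate. Applying Cauchy--Schwarz to each term on the right gives~\eqref{eq:lecam}.

The difference of means in~\eqref{eq:cr} equals $\E_{x,\rho}[(\phi_x(\hX)-x)(g^N/f^N-1)]$. The second factor has second moment $(\int g^2/f)^N-1\le(1+\Lambda)^N-1$, so Cauchy--Schwarz gives~\eqref{eq:cr}. For a randomized estimator, integrate over its random seed as well.

\subsection{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

Translate so that $\mu=0$, and let $\gamma$ be the standard Gaussian density. By Jensen's inequality,
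\[
f(y)=\gamma(y)\,\E e^{\ip yU-\|U\|^2/2}\ge e^{-r/2}\gamma(y),
\]
and likewise for $g$. Hence $\Lambda(f,g)\le e^{r/2}\int(f-g)^2/\gamma$. Expand the square and use $\int\gamma(y-u)\gamma(y-v)/\gamma(y)\,dy=e^{\ip uv}$.

\subsection{Proof of \eqref{eq:goal} when $p[j]=0$}\label{app:zero}

In Section~\ref{sec:rotate}, take instead $x_t=x+t(h+\bar h)$, where $h$ is a unit Fourier mode with frequency congruent to $j$ modulo $b$. Then $\|x_t-x\|^2=2t^2$, and Lemma~\ref{lem:gauss} applies with $r=\lambda+2t^2$. Since $x^{\pm j}=0$, both $\ip U{U'}$ and $\ip UV$ are distributed as $\xi_0$, while $\ip V{V'}$ is distributed as $\xi_0+t^2(\zeta^{jT}+\zeta^{-jT})$. Thus
\[
e^{-r/2}\Lambda_t\le t^2\,\E\bigl[e^{\xi_0}(\zeta^{jT}+\zeta^{-jT})\bigr]+O(t^4)
=2t^2\sum_{k\ge0}\frac{p^{\ast k}[j]}{k!}+O(t^4).
\]
The terms $k=0,1$ vanish, because $j\ne0$ and $p[j]=0$. The remaining sum is at most $w_j=\sum_{k\ge2}(k+1)p^{\ast k}[j]/k!$. So $\Lambda_t\le(\lambda e^{\lambda/2}w_j+o(1))\delta_t^2\le(K+o(1))\delta_t^2$.

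\subsection{Proof of Lemma~\ref{lem:pencil}}\label{app:pencil}

Let $\varepsilon=\|\hA-A\|+\|\hB-B\|$. By~\eqref{eq:size}, the claim holds for $\varepsilon$ above any fixed positive threshold, so assume that $\varepsilon$ is small. Then $\hB\succeq B/2$, and the maximizer $w$ is bounded. It satisfies $\hA w=\hat\beta\hB w$, where $\hat\beta$ is the maximum of $v^T\hA v/v^T\hB v$ over $v\ne0$. This quotient is uniformly within $O(\varepsilon)$ of $v^TAv/v^TBv$, whose maximum is the largest eigenvalue $\beta$ of $D$. So $\hat\beta=\beta+O(\varepsilon)$.

In terms of $y=C^Tw$, the eigenvector equation and the constraint become
\[
(D-\beta I)y=O(\varepsilon),\qquad\|y\|^2=1+O(\varepsilon).
\]
The matrix $D-\beta I$ is invertible on $y_0^\perp$, so $y=\pm y_0+O(\varepsilon)$. Therefore $\hB w=Cy+O(\varepsilon)=\pm Cy_0+O(\varepsilon)$.

\subsection{Consistency cannot replace regularity in Theorem~\ref{thm:lower}(c)}\label{app:hodges}

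This remark is not used in the proofs. Fix $\sigma$, a signal $x$ with non-vanishing DFT, an aperiodic $\rho$ and a generic $\theta$. Compute $\varepsilon$ from the data as in Section~\ref{sec:error}, always relative to this fixed pair. Take any consistent estimator, truncate it at norm $N$, and replace its output by $x$ whenever $\varepsilon\le N^{-1/4}$.

Since $M^1$, $A$ and $B$ determine the orbit of $x$, under any other orbit the replacement occurs with probability tending to zero. The new estimator is therefore still consistent. Under $(x,\rho)$ we have $\E\varepsilon^{2k}=O(N^{-k})$ for every $k$, so the replacement fails to occur with probability $O(N^{-k/2})$. Taking $k=8$ gives $N\cdot\MSE(x,\rho)\to0$.

\end{document}
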